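\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\Frac{\operatorname{Frac}}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\tM{\widetilde M}

\begin{document}

\title[Weyl groups of resonant PBW algebras]
{Weyl groups and the Gelfand--Kirillov problem for resonant PBW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Poisson bracket on a polynomial ring which is log-canonical up to
terms of lower degree, or a PBW algebra whose generators $q$-commute up to such
terms. The lower terms are governed by a directed graph, whose cycles make the
algebra resonant. Under explicit conditions on this graph, we show that its
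cycles are the simple roots of a finite Weyl group $W$, that the algebra embeds
in a Poisson or quantum torus, and that its field of fractions is the field of
$W$-invariants of that torus. The Gelfand--Kirillov property therefore holds
after a Galois extension of the centre with group $W$. Every finite Weyl group
occurs in the Poisson case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gelfand--Kirillov problem has a strong and a weak form. The strong form asks
whether the skew field of an enveloping algebra is a Weyl field \cite{GK1}; it
fails for most simple Lie algebras \cite{Pr}. The weak form allows a finite
extension of the centre. For a semisimple Lie algebra it holds, with the Weyl
group as Galois group \cite{GK2}. Both forms have quantum and Poisson analogues,
in which the Weyl field is replaced by the field of fractions of a quantum torus,
or of a torus with a log-canonical bracket.

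A natural setting for these analogues is that of \emph{filtered deformations}:
algebras with a PBW basis and relations $x_ix_j=q_{ij}x_jx_i+\cdots$, and
polynomial rings with brackets $\{x_i,x_j\}=\lambda_{ij}x_ix_j+\cdots$, where the
dots have lower weighted degree. For large classes of iterated Ore extensions the
strong form is due to Panov, Cauchon, and Goodearl and Launois \cite{Pa,Ca,GL},
and cluster structures were built by Goodearl and Yakimov \cite{GY}. Beyond Ore
extensions, Matviichuk, Pym and Schedler \cite{MPS} and Lu and Matviichuk
\cite{LM} describe deformations by a graph on the set of generators, the
\emph{smoothing diagram}. They assume that the leading term is log symplectic
relative to a torus of symmetries. For a filtered deformation this forces the
diagram to be a union of paths.

We call a diagram with a cycle \emph{resonant}. Already the relation
$[E,F]=K-K'$ of quantum $\mathfrak{sl}_2$ gives a cycle of length two. Quantum
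groups and their classical limits have been embedded in tori by Lie-theoretic
constructions \cite{SS,Ip,GS2}. Shen described them by Weyl group invariants,
with a basis of orbit sums of theta functions \cite{Sh1,Sh2}; these are the
results closest to ours. On the side of deformation theory, Liu and Voloshyn
\cite{LV} prove that aperiodic Belavin--Drinfeld brackets on matrices are
birational to their log-canonical parts, and they raise the question of a theory
for leading terms which are not log symplectic.

We give such a theory for diagrams satisfying conditions (H1)--(H3) of
Definition~\ref{def:plain}. No Lie algebra is assumed to be present. The cycles of
the diagram turn out to define a Cartan matrix of finite type, hence a Weyl group
$W$. Our main result, Theorem~\ref{thm:main}, embeds the deformation $A$ in the
torus $T$ of its leading term and gives
\[
\Frac A=(\Frac T)^W,\qquad \Frac A\otimes_Z Z'=\Frac T,
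\]
where $Z\subset Z'$ are the two centres and $Z'/Z$ is Galois with group $W$. This
solves the weak Gelfand--Kirillov problem for these algebras; the log symplectic
situation is the degenerate case $W=1$. We do not treat all resonant algebras.
The conditions exclude, for instance, the Askey--Wilson algebra, and in the
quantum case we also assume that the exchange matrix has equal multipliers.

The plan is as follows. Section~\ref{sec:prelim} collects what we need on
deformations and on theta functions. In Section~\ref{sec:weyl} we construct $W$
and realize it by mutations. In Section~\ref{sec:finite} we combine this symmetry
with a convexity property of the paths of the diagram, and deduce that all theta
functions are Laurent polynomials. Section~\ref{sec:main} identifies every
deformation with an algebra of invariants. Section~\ref{sec:ex} gives examples of
all Dynkin types and works out the case of $\mathfrak{sl}_2$.

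\section{Preliminaries}\label{sec:prelim}

We introduce the deformations to be studied, state our hypotheses, and recall the
properties of theta functions that will be used.

\subsection{Background on filtered deformations}
Let $M=\Z^n$, with basis $e_u$ and coordinates $p_u$. Fix a skew-symmetric form
$\lambda:M\times M\to\Z$, a linear map $\deg:M\to\Z$ with all $\deg e_u>0$, and a
subgroup $L\subset M$. Let $T$ be the complex vector space with basis $z^p$,
$p\in M$. We treat two cases together.
\begin{itemize}
\item[(P)] $z^pz^{p'}=z^{p+p'}$ and $\{z^p,z^{p'}\}=\lambda(p,p')z^{p+p'}$.
\item[(Q)] $z^pz^{p'}=t^{\lambda(p,p')}z^{p+p'}$, where $t\in\C^\times$ is not a
root of unity.
\end{itemize}
In case (P) we put $t=1$, and subalgebras, isomorphisms, centres and normal
elements are meant in the Poisson sense. Let $A_0\subset T$ be spanned by the
$z^p$ with $p\in\N^n$.

\begin{definition}
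A \emph{deformation} is a Poisson bracket on the ring $A_0$ in case (P), or an
associative product on the space $A_0$ in case (Q), whose value on
$(z^p,z^{p'})$ differs from the one above by a linear combination of monomials
$z^{p+p'+m}$ with $m\in L$ and $\deg m<0$.
\end{definition}

Thus a deformation is graded by $M/L$. In case (Q), any $M/L$-graded algebra with
a basis of ordered monomials and relations
$x_ix_j=t^{2\lambda(e_i,e_j)}x_jx_i+(\text{lower degree})$ is a deformation.

Call $m\in L$ \emph{active} if $\deg m<0$, all $m_u\geq-1$, at most two $m_u$
equal $-1$, and $\lambda(m,e_u)=0$ whenever $m_u\geq0$. Write $H^2_m$ for the part
of weight $m$ of the second Poisson, respectively Hochschild, cohomology of $A_0$.

\begin{lemma}[{\cite[Sections 2 and 3]{MPS}}]\label{lem:H2}
Let $m\in L$ and $\deg m<0$. Then $H^2_m=0$ unless $m$ is active. If $m$ is active
with two coordinates equal to $-1$, then $\dim H^2_m=1$.
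\end{lemma}

\subsection{Arrows, paths and cycles}
Let $\theta$ be active and not in $\ker\lambda$. Since $\lambda(\theta,\theta)=0$,
it has exactly two coordinates $\theta_i=\theta_j=-1$, and we can name them so that
\begin{equation}\label{eq:arrow}
\lambda(\theta,p)=d_\theta\,(p_i-p_j),\qquad d_\theta>0 .
\end{equation}
We call $\theta$ an \emph{arrow} from $i$ to $j$, with \emph{multiplier}
$d_\theta$. The arrows form a directed graph on $\{1,\dots,n\}$, the
\emph{diagram}. If $\theta,\theta'$ had the same tail and different heads, then
$\lambda(\theta,\theta')$ and $\lambda(\theta',\theta)$ would both be negative by
\eqref{eq:arrow}. If they had the same head and different tails, both would be
positive. So, in the absence of parallel arrows, each component of the diagram is
an oriented \emph{path}, possibly a single vertex, or an oriented \emph{cycle} of
length at least two.

\begin{definition}\label{def:plain}
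The data $(\lambda,\deg,L)$ are \emph{plain} if the following conditions hold.
\begin{itemize}
\item[(H1)] The active weights are linearly independent and none is in
$\ker\lambda$.
\item[(H2)] No two arrows have the same tail and the same head.
\item[(H3)] For each cycle $C$: the arrows of $C$ have equal multipliers; each of
them vanishes at the vertices of $C$ other than its two ends; and every other
arrow vanishes at some vertex of $C$.
\end{itemize}
\end{definition}

From now on the data are plain, and in case (Q) all multipliers are equal. Let
$S$ be the set of arrows. For a cycle $C$, let $\delta_C$ be the sum of its arrows.
By \eqref{eq:arrow} and (H3), $\delta_C$ is a nonzero element of
$L\cap\ker\lambda$. The log symplectic condition of \cite{LM} is
$L\cap\ker\lambda=0$, so it fails whenever there is a cycle.

\subsection{Background on theta functions}\label{sec:theta}
The forms \eqref{eq:arrow} are linearly dependent along a cycle, so we enlarge the
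lattice. Let $\tM=M\oplus\bigoplus_C\Z\varepsilon_C$, and choose an arrow
$\theta_C$ in each cycle. By (H1), $\lambda$ extends to a rational skew-symmetric
form on $\tM$ such that $\lambda(\theta,\varepsilon_C)$ is $d_\theta$ for
$\theta=\theta_C$ and $0$ for the other arrows. The forms
$n_\theta=\lambda(\theta,\cdot)/d_\theta$ then define a surjection
$\tM\to\Z^S$. We extend $\deg$ linearly, and we extend the formulas (P) and (Q) to
$\tM$, choosing a root of $t$ if necessary.

A \emph{seed} is a linearly independent family of vectors $\theta\in M$, with
multipliers $d_\theta$, whose forms $n_\theta$ define such a surjection. It amounts
to a skew-symmetrizable extended exchange matrix of full rank, compatible with
$\lambda$. Its \emph{mutation} at one of its vectors $\alpha$ is defined by the
piecewise linear bijection
\[
\tau_\alpha(p)=p+\max(0,-n_\alpha(p))\,\alpha .
\]
It replaces $\alpha$ by $-\alpha$ and each other $\theta$ by $\tau_\alpha(\theta)$,
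keeping the multipliers. This convention differs from that of \cite{GHKK} by the
transvection $p\mapsto p-n_\alpha(p)\alpha$, which preserves $\lambda$.

For $0\neq m=\sum m_\theta\theta\in\N S$, put $|m|=\sum m_\theta$ and
$m^\perp=\ker\lambda(m,\cdot)\subset\tM_{\mathbb R}$. A \emph{wall} is a closed
polyhedral cone spanning some $m^\perp$, together with a power series in $z^m$
with constant term $1$. It is \emph{incoming} if it contains $m$. There is a
consistent scattering diagram whose only incoming walls are
$(\theta^\perp,1+z^\theta)$, $\theta\in S$; it has finitely many walls at each
order $|m|$, and its wall functions have nonnegative integer coefficients
\cite[Theorems 1.12 and 1.13]{GHKK}. At a general point $Q$ of $m^\perp$, let
$f_Q$ be the product of the functions of the walls through $Q$.

A \emph{broken line} comes from infinity carrying a monomial $z^g$, and moves with
velocity $-p$ while it carries $cz^p$. When it crosses $m^\perp$ at $Q$, its
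monomial is replaced by a term of $cz^pf_Q^{|\nu(p)|}$, where $\nu$ is a primitive
integral equation of $m^\perp$. Let $\vartheta_{g,Q}$ be the sum of the final
monomials of the broken lines ending at a general point $Q$, with
$\vartheta_{0,Q}=1$. The series $\vartheta_{g,Q}$ for different $Q$ are related by
the wall-crossing automorphisms \cite[Theorem 3.5]{GHKK}. The \emph{theta
function} $\vartheta_g$ is $\vartheta_{g,Q}$ for $Q$ with all $n_\theta(Q)>0$.

In a formal sum of theta functions, the coefficient of $\vartheta_r$ is the
coefficient of $z^r$ at a general point $Q$ close to $r$
\cite[Proposition 6.4 and its proof]{GHKK}. Wall-crossing preserves the bracket.
Hence $\vartheta_g\vartheta_h=\sum_ra(g,h;r)\vartheta_r$ and
$\{\vartheta_g,\vartheta_h\}=\sum_ra'(g,h;r)\vartheta_r$, with $r\in g+h+\N S$ and
\begin{equation}\label{eq:const}
a(g,h;r)=\sum c_1c_2,\qquad a'(g,h;r)=\sum\lambda(p_1,p_2)\,c_1c_2 .
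\end{equation}
Both sums run over the pairs of broken lines with initial exponents $g,h$ which end
at such a point $Q$ with monomials $c_1z^{p_1}$, $c_2z^{p_2}$, where $p_1+p_2=r$.
All $c_i$ are positive. In particular $a=0$ implies $a'=0$.

In case (Q) we use the quantum theta functions of Davison and Mandel, with the
same notation $\vartheta_g$ and $a(g,h;r)$. Their coefficients and structure
constants are Laurent polynomials in a root of $t$ with nonnegative coefficients,
and specialize at $1$ to the classical ones \cite[Theorems 1.1 and 1.2]{DM}. So
they vanish whenever the classical ones do. By \emph{structure constants} we mean
$a$ and $a'$ in case (P), and $a$ in case (Q).

\begin{prop}[{\cite[Propositions 3.6 and 3.8]{GHKK}, \cite{DM}}]\label{prop:theta}
In both cases:
\begin{enumerate}
\item $\vartheta_g$ is $z^g$ plus terms $z^{g+m}$ with $0\neq m\in\N S$. It equals
$z^g$ if all $n_\theta(g)\geq0$. The coefficient of $z^{g+\theta}$ is $0$ if
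$n_\theta(g)\geq0$, and $1$ if $n_\theta(g)=-1$.
\item The structure constants of a seed at $(g,h;r)$ are those of its mutation at
$(\tau_\alpha g,\tau_\alpha h;\tau_\alpha r)$.
\item The coefficient of $z^{g+m}$ in $\vartheta_g$, and the values of
$t^{-\lambda(g,h)}a$ and of $a'-\lambda(g,h)a$ at $(g,h;g+h+m)$, depend only on
the numbers $d_\theta$, $n_\theta(\theta')$, $n_\theta(g)$, $n_\theta(h)$ and
$m_\theta$.
\end{enumerate}
\end{prop}

The last item holds because the walls and the bending rule are pulled back along
$\tM\to\Z^S$.

\section{Cycles, Weyl groups and mutations}\label{sec:weyl}

We attach a finite Weyl group to the cycles of the diagram, and show that its
piecewise linear action on $M$ preserves the structure constants.

\subsection{The Weyl group of the diagram}
For a component $K$ of the diagram, put $1_K=\sum_{u\in K}e_u$ and
$\mu_K(p)=\min_{u\in K}p_u$. Let $\Pi=\bigoplus_K\Z1_K$. It is the common kernel in
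$M$ of the $n_\theta$, so it contains $\ker\lambda|_M$. Every $p\in M$ is uniquely
$p^\circ+\pi$, with $\pi\in\Pi$ and $\mu_K(p^\circ)=0$ for all $K$. For each cycle
$C$, define
\begin{equation}\label{eq:sigma}
\sigma_C(p)=p+\mu_C(p)\,\delta_C\qquad(p\in M).
\end{equation}
Call $p$ \emph{dominant} if $p_u\geq0$ at every vertex of every cycle.

\begin{lemma}\label{lem:weyl}
The matrix $c_{C'C}=-\mu_{C'}(\delta_C)$ is a Cartan matrix of finite type, and the
$\sigma_C$ generate its Weyl group $W$. This group acts linearly on $\Pi$,
faithfully on the span of the $\delta_C$, and $w(p^\circ+\pi)=p^\circ+w\pi$. Each
orbit in $M$ has a unique dominant element $g$, and is contained in
$g+\sum_C\N\delta_C$.
\end{lemma}

\begin{proof}
The vector $\delta_C$ lies in $\Pi$. Its coordinates are $-2$ on $C$, by (H3), and
are nonnegative elsewhere. Suppose that $c_{C'C}=0$. Then the arrows of $C$ vanish
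on $C'$, so they are $\lambda$-orthogonal to the arrows of $C'$. Hence the arrows
of $C'$ are constant on $C$, and by (H3) they vanish there. Thus $c_{CC'}=0$, and
we have a generalized Cartan matrix. Moreover
\[
\sum_{C'}\deg(1_{C'})\,c_{C'C}\geq-\deg\delta_C>0 ,
\]
so it is of finite type \cite[Corollary 4.3]{Kac}. On $\Pi$ the map $\sigma_C$ is
the reflection with root $-\delta_C$ and coroot $\mu_C$, and
$\sigma_C(p^\circ+\pi)=p^\circ+\sigma_C\pi$. The other assertions are standard
properties of Weyl groups.
\end{proof}

\begin{prop}\label{prop:sym}
The structure constants at $(g,h;r)$ and at $(wg,wh;wr)$ agree for all
$g,h,r\in M$ and $w\in W$. In case (P), each $w$ extends to a Lipschitz map
$\widetilde w:\tM\to\tM$ such that $a(g,h;r)\neq0$ implies
$a(\widetilde wg,\widetilde wh;\widetilde wr)\neq0$ for all $g,h,r\in\tM$.
\end{prop}

Reflections obtained by mutating around an oriented cycle of a quiver appear in
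\cite{GS1,ILP,IIO}. We derive the form that we need directly.

\subsection{Proof of Proposition \ref{prop:sym}}
It suffices to treat $w=\sigma_C$. We prove a more general statement by induction
on $s\geq2$. Suppose that a seed contains vectors $\alpha_1,\dots,\alpha_s$ with a
common multiplier $d$, and that there are integral linear forms $\ell_j$ on $M$,
$j\in\Z/s$, such that:
\begin{itemize}
\item $n_{\alpha_k}=\ell_{k-1}-\ell_k$ on $M$;
\item $\ell_j(\alpha_k)$ is $-1$ for $j\in\{k-1,k\}$, and $0$ otherwise;
\item $\min_j\ell_j(\theta)=0$ for every other vector $\theta$ of the seed.
\end{itemize}
Put $\delta=\sum\alpha_k$. Then $\sigma(p)=p+\min_j\ell_j(p)\,\delta$ has the two
properties in the proposition. By (H3) this applies to $C$, with the coordinates
at its vertices as the $\ell_j$.

Let $s=2$. As $n_{\alpha_1}(\alpha_2)=0$, mutating at $\alpha_1$ and at $\alpha_2$
gives the seed with vectors $-\alpha_1$, $-\alpha_2$ and $\tau(\theta)$, where
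$\tau=\tau_{\alpha_2}\tau_{\alpha_1}$. On $M$,
\[
\tau(p)=p+\max(0,\ell_1(p)-\ell_0(p))\,\alpha_1
+\max(0,\ell_0(p)-\ell_1(p))\,\alpha_2 .
\]
Define a linear map of $M$ by $\iota(p)=p+\ell_0(p)\alpha_1+\ell_1(p)\alpha_2$. It
is bijective, since $\iota^2(p)=p+n_{\alpha_1}(p)(\alpha_1-\alpha_2)$. It
preserves $\lambda$, since $\lambda(\alpha_1,\alpha_2)=0$ and
$\lambda(\iota p-p,p')=d\,n_{\alpha_1}(p)n_{\alpha_1}(p')$ is symmetric in $p,p'$.
We have $\iota(-\alpha_1)=\alpha_2$ and $\iota(-\alpha_2)=\alpha_1$, whence
$\iota\tau=\sigma$ on $M$. As $\sigma$ fixes the other vectors $\theta$, the map
$\iota$ carries the mutated seed to the original one, with its multipliers.

Consequently $\iota$ matches the forms $n_\theta$ of the two seeds on $M$. Since
$\tM\to\Z^S$ is onto, we can choose the images of the $\varepsilon_C$ so that it
matches them on $\tM$. Now items (2) and (3) of Proposition~\ref{prop:theta} give
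both properties, with $\widetilde\sigma=\iota\tau$.

Let $s\geq3$, and mutate at $\alpha_s$; write $\tau=\tau_{\alpha_s}$. The vectors
$\alpha_1,\dots,\alpha_{s-2}$ do not change. The vector $\alpha_{s-1}$ becomes
$\alpha_{s-1}+\alpha_s$, with form $\ell_{s-2}-\ell_0$. For $p\in M$,
\[
\ell_0(\tau p)=\min(\ell_0(p),\ell_{s-1}(p)),\qquad
\ell_j(\tau p)=\ell_j(p)\quad(1\leq j\leq s-2).
\]
Also $\ell_0(-\alpha_s)=1$, and $\ell_j(-\alpha_s)=0$ for $1\leq j\leq s-2$. So the
$s-1$ vectors $\alpha_1,\dots,\alpha_{s-2},\alpha_{s-1}+\alpha_s$ and the forms
$\ell_0,\dots,\ell_{s-2}$ satisfy the hypotheses in the mutated seed, with the same
sum $\delta$. Let $\widetilde\sigma'$ be the map given by induction. Since
$n_{\alpha_s}(\delta)=0$, the map $\tau$ commutes with translation by $\delta$.
Hence $\widetilde\sigma=\tau^{-1}\widetilde\sigma'\tau$ restricts to $\sigma$ on
$M$, and Proposition~\ref{prop:theta}(2) completes the induction. \qed

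\section{Convexity along paths and finiteness of theta functions}\label{sec:finite}

Theta functions are a priori infinite series, and their products are a priori
infinite sums. We bound the terms of a product by using $W$ on the cycles and the
following inequality on the paths. Its proof is postponed to
Subsection~\ref{sec:convex}.

\begin{prop}\label{prop:convex}
Let $P$ be a path of the diagram and let $g,h,r\in\tM$. If $a(g,h;r)\neq0$, then
$\mu_P(r)\geq\mu_P(g)+\mu_P(h)$.
\end{prop}

\subsection{Finiteness}

\begin{thm}\label{thm:finite}
For all $g,h\in\tM$, only finitely many $a(g,h;r)$ are nonzero, and $\vartheta_g$
is a Laurent polynomial.
\end{thm}

\begin{proof}
It is enough to treat case (P). Fix $g,h$, and let $r=g+h+m$ satisfy
$a(g,h;r)\neq0$; then $m\in M$. For each $w\in W$ we have
$a(\widetilde wg,\widetilde wh;\widetilde wr)\neq0$. Hence
$\deg\widetilde wr\leq\deg(\widetilde wg+\widetilde wh)$, and
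Proposition~\ref{prop:convex} bounds from below the coordinates of $\widetilde wr$
on the paths. Since $\widetilde w$ is Lipschitz, $\widetilde wr-wm$ is bounded
independently of $r$. As $W$ is finite, there is $N\geq0$, depending only on $g$
and $h$, such that
\[
\deg(wm)\leq N,\qquad (wm)_u\geq-N
\]
for all $w$ and all vertices $u$ of paths. Choose $w$ so that $wm$ is dominant.
Then $wm$ lies in the finite set of $p\in M$ with $\deg p\leq N$ and all
$p_u\geq-N$. This proves the first assertion.

Now take $h=\gamma$ with all $n_\theta(\gamma)=1$, so that
$\vartheta_\gamma=z^\gamma$. By \eqref{eq:const} and the first assertion, there is
a constant $N'$ with $a'(g,\gamma;r)\leq N'a(g,\gamma;r)$ for all $r$. Write
$\vartheta_g=\sum_mc_mz^{g+m}$. The series
\[
N'\vartheta_gz^\gamma-\{\vartheta_g,z^\gamma\}
=\sum_mc_m\bigl(N'-\lambda(g+m,\gamma)\bigr)z^{g+m+\gamma}
\]
is a nonnegative combination of theta functions, so its coefficients are
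nonnegative. If $c_m\neq0$, then $c_m>0$, and therefore
$\sum d_\theta m_\theta=\lambda(m,\gamma)\leq N'-\lambda(g,\gamma)$. Only finitely
many $m\in\N S$ satisfy this.
\end{proof}

\subsection{Proof of Proposition \ref{prop:convex}}\label{sec:convex}
Again it is enough to treat case (P). As in \cite[Section 8]{GHKK}, the inequality
will follow from concavity of $\mu_P$ along broken lines.

A \emph{minimizer} of $Q\in\tM_{\mathbb R}$ is a vertex $u\in P$ with
$Q_u=\mu_P(Q)$. When a point moves with velocity $-p$, the coordinate $p_u$ at its
current minimizer $u$ cannot decrease, because $\mu_P$ is concave. Consider a bend
from the exponent $p$ to $p+m$ at a general point of $m^\perp$. Let $u_-$ and $u_+$
be the minimizers just before and just after it. Call the bend \emph{good} if
$(p+m)_{u_+}\geq p_{u_-}$. If a broken line has initial exponent $g$, final
exponent $p$, and only good bends, then
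\begin{equation}\label{eq:good}
p_u\geq\mu_P(g)\quad\text{for the minimizer $u$ of its endpoint.}
\end{equation}
A minimizer of a point close to $r$ is a minimizer of $r$. So the proposition
follows from \eqref{eq:const} and \eqref{eq:good} once all bends are known to be
good. We prove this by induction on $|m|$. Fix $m$, assume that bends of smaller
order are good, and discard all terms of order greater than $|m|$. Only finitely
many walls remain.

\smallskip
\emph{Step 1: a test for wall functions.} Let $p\in\tM$ satisfy $\mu_P(p)\geq0$
and $\lambda(m,p)\neq0$. For general $Q\in m^\perp$, let $b(Q)$ be the coefficient
of the bend from $p$ to $p+m$ at $Q$. Let $\Omega$ be the open set of points all of
whose minimizers $u$ satisfy $(p+m)_u<0$. We claim:
\begin{equation}\label{eq:test}
\begin{array}{c}
\text{if $b(Q)\neq0$ and $Q+\mathbb R_{\geq0}m\subset\Omega$,}\\
\text{then $m=k\theta$ with $\theta\in S$ and $k\leq|n_\theta(p)|$.}
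\end{array}
\end{equation}
For general $X\in\Omega$, let $c(X)$ be the coefficient of $z^{p+m}$ in
$\vartheta_{p,X}$. A broken line from $p$ to $p+m$ with at least two bends has only
good bends, so by \eqref{eq:good} it cannot end in $\Omega$. Thus $c$ counts lines
with a single bend. In particular $c(Q-\epsilon(p+m))=b(Q)$ for general
$Q\in m^\perp\cap\Omega$ and small $\epsilon>0$.

Let $X$ cross, inside $\Omega$, a wall not contained in $m^\perp$. If $p+m$ is
parallel to the wall, the wall-crossing automorphism does not change the
coefficient of $z^{p+m}$. Otherwise cross in the direction $-(p+m)$. The
automorphism then adds to $c$ the contributions of the lines which bend to $p+m$
at this wall. They have at least two bends, so there are none. Hence $c$ is
locally constant on $\Omega\setminus m^\perp$, and $b$ agrees at general points
with a locally constant function on $m^\perp\cap\Omega$.

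We may therefore compute $b(Q)$ near $Q+ym$ for large $y$. All the walls there
contain $m$, so those lying in $m^\perp$ are incoming. Their product is
$1+z^\theta$ if $m$ is a multiple of an arrow $\theta$, and is $1$ otherwise. This
proves \eqref{eq:test}.

Now consider a bend by $m$ at a general point $Q\in m^\perp$. This point has one or
two minimizers. Note that if $u$ is one of them, and $v$ is a minimizer of some
point of $Q+\mathbb R_{\geq0}m$ but not of $Q$, then $m_v<m_u$.

\smallskip
\emph{Step 2: one minimizer $u$.} We must show that $m_u\geq0$. Suppose that
$m_u\leq-1$. A nonconstant term of $f_Q$ of order less than $|m|$ would give a bend
of smaller order which is not good. So $f_Q=1+\beta z^m$ to our order, with
$\beta\neq0$. The form $\lambda(m,\cdot)$ is nonzero on $\tM$ and vanishes on
$1_P$. Hence it is nonzero on some basis vector $p\neq e_u$ among the $e_v$ and
$\varepsilon_C$. For this $p$ we have $b(Q)\neq0$. Moreover $(p+m)_u<0$, and
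$(p+m)_v<0$ whenever $m_v<m_u$. So \eqref{eq:test} applies and $m=k\theta$. As
$\theta_u<0$, the vertex $u$ is an end of $\theta$, which is an arrow of $P$. On
$\theta^\perp$ the coordinates at the two ends are equal, so $Q$ has two
minimizers. This is a contradiction.

\smallskip
\emph{Step 3: two minimizers $u,u'$.} Now $m^\perp$ has the primitive equation
$Q_u=Q_{u'}$, and $m_u=m_{u'}$. We claim that every term $z^{m'}$ of $f_Q$ of order
at most $|m|$ has $m'_u\geq-1$. For $|m'|<|m|$, this says that the bend from
$e_{u'}$ to $e_{u'}+m'$ is good. If $z^m$ occurs in $f_Q$ and $m_u\leq-2$, then
\eqref{eq:test} applies with $p=e_{u'}$. It gives $m\in S$, which contradicts
$m_u\leq-2$.

A line with exponent $p$ crossing at $Q$ picks up a term of $f_Q^{\,j}$, where
$j=p_{u_+}-p_{u_-}>0$. By the claim, if $z^m$ occurs in $f_Q^{\,j}$ then
$m_{u_+}\geq-j$. So the bend is good. \qed

\section{Weyl group invariants and the Gelfand--Kirillov problem}\label{sec:main}

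We build a deformation out of orbit sums of theta functions, compute its field of
fractions, and show that all deformations arise in this way.

Let $S'\subset S$. By (H1), the active weights in $\Z S'$ are exactly the elements
of $S'$, and the data $(\lambda,\deg,\Z S')$ are again plain. Hence $S'$ has its own
diagram and its own Weyl group.

\begin{thm}\label{thm:main}
Let $(\lambda,\deg,L)$ be plain, with all multipliers equal in case (Q). To each
$S'\subset S$ is attached a deformation $A(S')$, and every deformation is
isomorphic to one of these. Let $A=A(S')$, and let $W$ be the Weyl group of $S'$.
\begin{enumerate}
\item $A$ is a subalgebra of $T$. The group $W$ acts on $\Frac T$, and
$\Frac A=(\Frac T)^W$.
\item The centre $Z'$ of $\Frac T$ is a Galois extension of the centre $Z$ of
$\Frac A$, with group $W$, and $\Frac A\otimes_ZZ'=\Frac T$. The latter is the field
of fractions of a Poisson, respectively quantum, torus over $Z'$.
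\item $A$ is a free module over a polynomial, respectively skew polynomial,
subalgebra generated by normal elements $\varphi_K$, one for each component $K$ of
the diagram of $S'$.
\end{enumerate}
\end{thm}

\subsection{The algebra of orbit sums}
For the construction and for items (1)--(3) we may take $S'=S$. By
Theorem~\ref{thm:finite}, the $\vartheta_g$ with $g\in M$ form a basis of a
subalgebra $\Theta\subset T$. By Proposition~\ref{prop:sym}, $W$ acts on $\Theta$
by the automorphisms $\vartheta_g\mapsto\vartheta_{wg}$. The sums
\[
b_g=\sum_{g'\in Wg}\vartheta_{g'},\qquad g\text{ dominant},
\]
form a basis of $\Theta^W$. Let $A=A(S)$ be the span of the $b_g$ with $g\in\N^n$.

\begin{lemma}\label{lem:pbw}
The space $A$ is a subalgebra. The ordered monomials in the elements
$x_u=b_{e_u}=\vartheta_{e_u}$ form a basis of it. In this basis, suitably
normalized, $A$ is a deformation in which only weights $m\in\N S$ occur.
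\end{lemma}

\begin{proof}
Let $g,h\in\N^n$. By Lemma~\ref{lem:weyl}, $Wg\subset g+\N S$, and the elements of
$Wg$ are nonnegative on the paths; the same holds for $h$. By
Proposition~\ref{prop:convex}, the product $b_gb_h$ involves only $\vartheta_r$
with $r$ nonnegative on the paths. Being $W$-invariant, it is a combination of
elements $b_r$ with $r\in\N^n\cap(g+h+\N S)$. The coefficient of $b_{g+h}$ is
$t^{\lambda(g,h)}$. In case (P) the same argument applies to the bracket, with
coefficient $\lambda(g,h)$.

Each $e_u$ is fixed by $W$, because cycles have at least two vertices. For
$p\in\N^n$, let $x^p$ be the ordered monomial, multiplied by the power of $t$ which
makes its leading term $z^p$. Then $x^p-b_p$ is a combination of elements $b_{p+m}$
with $0\neq m\in\N S$. These have lower degree, and the lemma follows by
triangularity.
\end{proof}

\subsection{Fields of fractions and centres}
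Let $m\in M$. Choose $\gamma\in\tM$ such that all $n_\theta(\gamma)$ and all
$n_\theta(\gamma+m)$ are nonnegative. Then $z^m\vartheta_\gamma$ is a nonzero
multiple of $\vartheta_{\gamma+m}$. By Theorem~\ref{thm:finite}, both
$\vartheta_\gamma\vartheta_{-\gamma}$ and $z^m\vartheta_\gamma\vartheta_{-\gamma}$
are nonzero elements of $\Theta$. Now $\Theta$ is a domain of finite
Gelfand--Kirillov dimension, hence an Ore domain. So $\Frac\Theta=\Frac T$, and $W$
acts on this field.

For a finite group acting on an Ore domain, taking invariants commutes with taking
fractions \cite{Fa}. Moreover $\Theta^W$ is obtained from $A$ by inverting the
monomials $z^{1_P}$, where $P$ runs over the paths. This proves item (1).

The centre $Z'$ is the rational function field generated by the $z^m$ with
$m\in\ker\lambda|_M$. This lattice is a direct summand of $M$, so $\Frac T$ is the
field of fractions of a torus over $Z'$. On these monomials $W$ acts by
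$z^m\mapsto z^{wm}$. The action on $Z'$ is faithful, by Lemma~\ref{lem:weyl}.
Galois descent gives $\Frac T=(\Frac T)^W\otimes_{Z'^W}Z'$. An element central in
$(\Frac T)^W$ is therefore central in $\Frac T$, so $Z=Z'^W$. This proves item (2).

For $\pi\in\Pi\cap\N^n$, the element $b_\pi$ is $z^\pi$ times a central element of
$T$. Since $\lambda(\pi,S)=0$, it is normal in $A$. By
Proposition~\ref{prop:theta}(3) and Lemma~\ref{lem:weyl},
\[
b_{p^\circ+\pi}=t^{-\lambda(\pi,p^\circ)}\,b_\pi\,\vartheta_{p^\circ}.
\]
The $b_\pi$ span a subalgebra, over which $A$ is thus free with basis
$(\vartheta_{p^\circ})$. By triangularity, the ordered monomials in the
$\varphi_K=b_{1_K}$ form a basis of this subalgebra. This proves item (3).

\subsection{From an arbitrary deformation to the algebras $A(S')$}
It remains to show that the list is complete. We compare deformations degree by
degree, as is done in the log symplectic case in \cite{MPS,LM}.

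Write the bracket or product of $A(S)$, in the basis $x^p$, as
$\sum_{m\in\N S}B_m$, where $B_m$ has weight $m$. For $c\in\C^S$ put
\[
B^c=\sum_m\Bigl(\prod_\theta c_\theta^{m_\theta}\Bigr)B_m .
\]
The Jacobi and associativity identities hold weight by weight. By (H1), $B^c$ is
therefore a deformation, and each $B_\theta$ is a cocycle.

\begin{lemma}\label{lem:first}
For every arrow $\theta$, the class of $B_\theta$ spans $H^2_\theta$.
\end{lemma}

\begin{proof}
Let $\theta$ go from $i$ to $j$, and put $\lambda_{ij}=\lambda(e_i,e_j)$. By
Proposition~\ref{prop:theta}(1), $x_i$ has no term $z^{e_i+\theta}$, while $x_j$
contains $z^{e_j+\theta}$ with coefficient $1$. Hence the coefficient of
$x^{e_i+e_j+\theta}$ is
\[
-d_\theta\ \text{ in }\ \{x_i,x_j\}-\lambda_{ij}x_ix_j,\qquad
t^{\lambda_{ij}}(t^{-d_\theta}-t^{d_\theta})\ \text{ in }\
x_ix_j-t^{2\lambda_{ij}}x_jx_i .
\]
Both are nonzero. A $1$-cochain of weight $\theta$ kills all the generators,
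because $e_u+\theta\notin\N^n$ for every $u$. So a coboundary contributes nothing
to these coefficients. We conclude by Lemma~\ref{lem:H2}.
\end{proof}

Let $B$ be any deformation. Suppose that $B$ and $B^c$ agree in all weights of
degree greater than $-k$; this holds for $k=1$ and $c=0$. The part of $B-B^c$ of
degree $-k$ is a $2$-cocycle with weights in $L$. By Lemma~\ref{lem:H2} and (H1),
its class has components only at the arrows of degree $-k$. Changing $c_\theta$ for
such an arrow alters $B^c$ in degree $-k$ by a multiple of $B_\theta$, and leaves
the higher degrees unchanged. By Lemma~\ref{lem:first} we can make the class vanish.

The difference is then the coboundary of a cochain $\phi$ of degree $-k$ with
weights in $L$. There is no issue of convergence in summing over weights, since
each graded piece of $A_0$ is finite dimensional. We remove this difference by the
change of variables $z^{e_u}\mapsto z^{e_u}\pm\phi(z^{e_u})$ in case (P), and by
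the linear map $\mathrm{id}\pm\phi$ in case (Q). Now $B$ and $B^c$ agree in degree
$-k$ as well. Each $c_\theta$ is changed only once, and the map used at step $k$ is
the identity in degrees less than $k$. So the process converges, and $B$ is
isomorphic to some $B^c$.

If all $c_\theta$ are nonzero, then by (H1) there is a character
$M\to\C^\times$ with $\theta\mapsto c_\theta$. Rescaling the monomials by it gives
$B^c\cong A(S)$. Otherwise $B^c$ is a deformation for the plain data
$(\lambda,\deg,\Z S')$, where $S'=\{\theta:c_\theta\neq0\}$, and we conclude by
induction on $|S|$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples: cyclic words and the case of $\mathfrak{sl}_2$}\label{sec:ex}

We check that every finite Weyl group occurs, and then follow the construction in
the smallest resonant example.

\subsection{Cyclic Coxeter words}
Take a Cartan matrix of finite type, with off-diagonal entries $-a_{ij}$, and
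positive integers $d_i$ with $d_ja_{ij}=d_ia_{ji}$. Fix $s\geq3$. Let $M$ have the
basis $e_{i,k}$, $e'_{i,k}$, with $k\in\Z/s$, and let $L$ be generated by
\[
\theta_{i,k}=e'_{i,k}-e_{i,k}-e_{i,k+1}
+\sum_{j>i}a_{ij}e_{j,k}+\sum_{j<i}a_{ij}e_{j,k+1}.
\]
The $\theta_{i,k}$ and the $e_{i,k}$ form a basis of $M$. Define $\lambda$ to be
zero on pairs of vectors $e_{i,k}$, and put
$\lambda(\theta_{i,k},p)=d_i(p_{i,k}-p_{i,k+1})$. The relation
$d_ja_{ij}=d_ia_{ji}$ makes this skew-symmetric. Put $\deg e'_{i,k}=1$ and
$\deg e_{i,k}=\rho_i$, where the positive integers $\rho_i$ satisfy
$2\rho_i-\sum_{j\neq i}a_{ij}\rho_j\geq2$. The $\theta_{i,k}$ are arrows. They form
one cycle for each $i$, with sum $\delta_i$, and they satisfy (H2) and (H3).

To prove (H1), let $m\in L$ be active. If $m\in\ker\lambda$, then $m$ is a
combination of the $\delta_i$. Each of its coordinates is repeated $s\geq3$ times,
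so none is $-1$, which contradicts $\deg m<0$. Thus $m$ is an arrow. By
\eqref{eq:arrow}, $m=\delta+j\beta$, where $\delta\in\sum\N\delta_i$, $j\geq1$, and
$\beta$ is the sum of the $\theta_{i,k}$ along a proper arc of one cycle.

At the ends of this arc $m$ equals $-1$, so $\delta$ equals $j-1$ on that cycle. At
an interior vertex of the arc $m$ would equal $-1-j$, so $\beta$ is a single
$\theta_{i,k}$. It vanishes at some vertex of each other cycle, so $\delta$ is
nonnegative on those cycles too. Hence $\deg\delta\geq0$, which forces $\delta=0$
and $j=1$.

The data are therefore plain, and $W$ is the Weyl group of the given Cartan
matrix. Theorem~\ref{thm:main} applies in case (P) for every type, and in case (Q)
for the simply laced types.

\subsection{The case of $\mathfrak{sl}_2$}
Let $M$ have the basis $e,f,k,k'$, all of degree $1$, with
\[
\lambda(k,e)=\lambda(k',f)=1,\quad\lambda(k,f)=\lambda(k',e)=-1,\quad
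\lambda(e,f)=\lambda(k,k')=0 .
\]
Let $L$ be generated by $k-e-f$ and $k'-e-f$. These are the only active weights,
and they form a cycle of length two on the vertices $e$ and $f$. The generators of
$A(S)$ are
\[
E=z^e+z^{k'-f},\qquad F=z^f+z^{k-e},\qquad K=z^k,\qquad K'=z^{k'},
\]
and $EF-FE=(t^{-1}-t)(K-K')$. This is Faddeev's realization of quantum
$\mathfrak{sl}_2$ \cite{Fad}. The normal element attached to the cycle is
\[
\varphi=z^{e+f}+z^{k+k'-e-f}=EF-t^{-1}K-tK',
\]
the Casimir element. The group $W=\Z/2$ fixes $E,F,K,K'$ and exchanges the two
monomials of $\varphi$. Here $Z=\C(\varphi,KK')$, and $Z'$ is obtained by adjoining
a root of $X^2-\varphi X+KK'$.

\begin{thebibliography}{GHKK}

\bibitem[Ca]{Ca} G. Cauchon, \emph{Effacement des d\'erivations et spectres
premiers des alg\`ebres quantiques}, J. Algebra 260 (2003).

\bibitem[DM]{DM} B. Davison, T. Mandel, \emph{Strong positivity for quantum theta
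bases of quantum cluster algebras}, Invent. Math. 226 (2021).

\bibitem[Fad]{Fad} L. Faddeev, \emph{Modular double of a quantum group},
Conf\'erence Mosh\'e Flato 1999, Vol. I, Kluwer, 2000.

\bibitem[Fai]{Fa} C. Faith, \emph{Galois subrings of Ore domains are Ore domains},
Bull. Amer. Math. Soc. 78 (1972).

\bibitem[GK1]{GK1} I. M. Gelfand, A. A. Kirillov, \emph{Sur les corps li\'es aux
alg\`ebres enveloppantes des alg\`ebres de Lie}, Publ. Math. IH\'ES 31 (1966).

\bibitem[GK2]{GK2} I. M. Gelfand, A. A. Kirillov, \emph{The structure of the Lie
field connected with a split semisimple Lie algebra}, Funct. Anal. Appl. 3 (1969).

\bibitem[GS1]{GS1} A. Goncharov, L. Shen, \emph{Donaldson--Thomas transformations
of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018).

\bibitem[GS2]{GS2} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces
of local systems and representation theory}, arXiv:1904.10491.

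\bibitem[GL]{GL} K. R. Goodearl, S. Launois, \emph{The Dixmier--Moeglin equivalence
and a Gel'fand--Kirillov problem for Poisson polynomial algebras}, Bull. Soc. Math.
France 139 (2011).

\bibitem[GY]{GY} K. R. Goodearl, M. T. Yakimov, \emph{Quantum cluster algebra
structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. 247 (2017).

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \emph{Canonical
bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[IIO]{IIO} R. Inoue, T. Ishibashi, H. Oya, \emph{Cluster realizations of
Weyl groups and higher Teichm\"uller theory}, Selecta Math. 27 (2021).

\bibitem[ILP]{ILP} R. Inoue, T. Lam, P. Pylyavskyy, \emph{On the cluster nature and
quantization of geometric $R$-matrices}, Publ. Res. Inst. Math. Sci. 55 (2019).

\bibitem[Ip]{Ip} I. Ip, \emph{Cluster realization of $\mathcal U_q(\mathfrak g)$
and factorizations of the universal $R$-matrix}, Selecta Math. 24 (2018).

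\bibitem[Ka]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[LV]{LV} Z. Liu, D. Voloshyn, \emph{Belavin--Drinfeld bivectors and Poisson
deformations}, arXiv:2611.21263.

\bibitem[LM]{LM} J.-H. Lu, M. Matviichuk, \emph{Deformations of
$\mathbb T$-log-symplectic log-canonical Poisson structures and symmetric Poisson
CGL extensions}, preprint, 2025.

\bibitem[MPS]{MPS} M. Matviichuk, B. Pym, T. Schedler, \emph{Creating quantum
projective spaces by deforming $q$-symmetric algebras}, arXiv:2411.10425.

\bibitem[Pa]{Pa} A. N. Panov, \emph{Fields of fractions of quantum solvable
algebras}, J. Algebra 236 (2001).

\bibitem[Pr]{Pr} A. Premet, \emph{Modular Lie algebras and the Gelfand--Kirillov
conjecture}, Invent. Math. 181 (2010).

\bibitem[SS]{SS} G. Schrader, A. Shapiro, \emph{A cluster realization of
$U_q(\mathfrak{sl}_n)$ from quantum character varieties}, Invent. Math. 216 (2019).

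\bibitem[Sh1]{Sh1} L. Shen, \emph{Duals of semisimple Poisson--Lie groups and
cluster theory of moduli spaces of $G$-local systems}, Int. Math. Res. Not. (2022).

\bibitem[Sh2]{Sh2} L. Shen, \emph{Cluster nature of quantum groups},
arXiv:2209.06258.

\end{thebibliography}

\end{document}
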